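\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\dTC}{\mathrm{dTC}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\dcat}{\mathrm{dcat}}
\newcommand{\cat}{\mathrm{cat}}
\newcommand{\dsecat}{\mathrm{dsecat}}
\newcommand{\secat}{\mathrm{secat}}
\DeclareMathOperator*{\holim}{holim}

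\begin{document}

\title[Torsion and distributed motion planning]{Torsion and the complexity of\\ distributed motion planning algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how slowly sequential distributional complexity can grow. For every fibration with non-contractible fiber, the $r$-th sequential parametrized distributional complexity is at least $\lfloor r/2\rfloor$, and the constant $1/2$ is optimal. By contrast, the classical invariant is at least $r-1$. The saving comes from torsion and occurs on simply connected spaces. For a wedge of two mod $\ell$ Moore spaces, with $\ell$ an odd prime, we compute the invariant for every $r$: it is the largest $n$ with $n+\nu_\ell(n!)\le r$. Among closed manifolds in the metastable range, we identify those on which distributed motion saves a positive proportion of the rules. Finally, for every sphere bundle of a vector bundle of rank at least $3$ over a finite complex, we compute the invariant for all large $r$.
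\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A robot with configuration space $X$ that must visit $r$ prescribed positions in order can rarely do so by a single continuous rule. The number of rules it needs is measured by the \emph{sequential topological complexity} $\TC_r(X)$ of Farber~\cite{F} and Rudyak~\cite{Ru}. When the robot works under varying external conditions, $X$ is replaced by a fibration $p\colon E\to B$, and one obtains the parametrized invariant $\TC_r[p\colon E\to B]$ of~\cite{CFW},~\cite{FP1}.

Dranishnikov and Jauhari~\cite{DrJ},~\cite{J}, and Knudsen and Weinberger~\cite{KW}, allow the robot to split into unordered weighted pieces between its stops. Counting the pieces gives the \emph{sequential distributional complexity} $\dTC_r(X)\le \TC_r(X)$. Its parametrized version $\dTC_r[p\colon E\to B]$ is due to Daundkar and Jauhari~\cite{DaJ}. This paper is about when splitting helps, and by how much.

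\subsection{Earlier work}
In the examples of a strict inequality that we know from the literature, the saving comes from torsion in a fundamental group. They involve real projective spaces, lens spaces and finite groups~\cite{DrJ},~\cite{KW},~\cite{Dr},~\cite{JO}, and bundles of projective spaces~\cite{DaJ}. For many torsion-free groups there is no saving at all~\cite{JK}.

The general cohomological lower bounds of~\cite{DrJ},~\cite{DaJ},~\cite{DG} use classes pulled back from the $n!$-fold symmetric product, and they are effective mainly over $\Q$. Two results of~\cite{DaJ} show this limitation. The inequality $\dTC_r[p\colon E\to B]\ge r-1$ is proved there for finite fibers that are not rationally acyclic~\cite[Corollary 4.7]{DaJ}, while its classical counterpart holds for every non-contractible fiber. Likewise, the Euler class bound for sphere bundles is proved over bases with torsion-free cohomology~\cite[Proposition 6.8]{DaJ}. We show that neither hypothesis can be dropped, and we find what is true without them.

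\subsection{Main results}
For a prime $\ell$, let $\nu_\ell$ be the $\ell$-adic valuation, and put
\[
\beta_\ell(k)=\max\{n\ge 0\mid n+\nu_\ell(n!)\le k\}.
\]
Legendre's formula gives $\beta_\ell(k)=(1-\frac1\ell)k+O(\log k)$ and $\beta_\ell(k)\ge\beta_2(k)\ge\lceil k/2\rceil$. We write $M^q_\ell=S^q\cup_\ell e^{q+1}$ for the Moore space.

Our first theorem is a universal lower bound with the best possible slope.

\begin{main}\label{A}
If the fiber of $p\colon E\to B$ is not contractible, then for all $r\ge2$,
\[
\dTC_r[p\colon E\to B]\ge\beta_2(r-1)\ge\lfloor r/2\rfloor .
\]
The constant $1/2$ is optimal, already when $B$ is a point: for each $q\ge3$,
\[
\limsup_{r\to\infty}\frac{\dTC_r(M^q_2)}{r}\le\frac12+\frac1{2q}.
\]
\end{main}

At odd primes, the corresponding lower bound is attained exactly.

\begin{main}\label{B}
Let $\ell$ be an odd prime, $q\ge3$, and $M=M^q_\ell$. For all $k\ge1$ and $r\ge2$,
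\[
\dcat(M^k)=\beta_\ell(k)\quad\text{and}\quad \dTC_r(M\vee M)=\beta_\ell(r),
\]
whereas $\cat(M^k)=k$ and $\TC_r(M\vee M)=r$.
\end{main}

Thus $\dTC_r$ of a simply connected $4$-dimensional complex can grow with slope $2/3$. A saving that is linear in $r$ also occurs on closed manifolds. In the metastable range we can say exactly when.

\begin{main}\label{C}
Let $q\ge3$, and let $X$ be a closed $(q-1)$-connected manifold of dimension $d\le 3q-2$ that is not a homotopy sphere. Then $\TC_r(X)/r\to2$. If $X$ is a rational homology sphere, then $\limsup_r \dTC_r(X)/r<2$. Otherwise, $\dTC_r(X)/r\to 2$.
\end{main}

The first case includes the Stiefel manifolds of orthonormal $2$-frames in $\R^{2j+1}$ for $j\ge 2$.

Our last theorem concerns parametrized motion. Let $\xi$ be a vector bundle of rank $q+1$ with unit sphere bundle $\dot\xi\colon\dot E\to B$. Let $\eta$ be the rank $q$ bundle over $\dot E$ whose fiber at a unit vector is its orthogonal complement; the sphere bundle of $\eta$ is denoted by $\ddot\xi$ in~\cite{DaJ}. Let $h_\Q(\xi)$ be the largest $h\ge 0$ such that the $h$-th power of the rational Euler class of $\eta$ is non-zero. If $\eta$ is not orientable, we use twisted coefficients.

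\begin{main}\label{D}
For every vector bundle $\xi$ of rank at least $3$ over a finite CW complex $B$, there is an $r_0$ such that
\[
\dTC_r[\dot\xi\colon\dot E\to B]=h_\Q(\xi)+r-1\quad\text{for all } r\ge r_0 .
\]
\end{main}

So every torsion obstruction disappears once there are enough stops. In Example~\ref{ex:grass}, this gives arbitrarily large gaps between $\dTC_r$ and $\TC_r$ on $S^3$-bundles over closed simply connected manifolds.

All four theorems express the principle that $n$ unordered pieces cancel torsion of order $n!$. In Section~\ref{sec:lower}, we order the pieces at the cost of a transfer of degree $n!$. We then replace the usual vanishing of a product of zero-divisors by its divisibility by a high power of $\ell$. In Section~\ref{sec:upper}, we show that the obstruction to a distributed algorithm is a sum over orbits of a symmetric group. Theorems~\ref{A}--\ref{C} are completed in Section~\ref{sec:ex}; the optimality of $1/2$ uses the nilpotence theorem. Theorem~\ref{D} is proved in Section~\ref{sec:sphere}.

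Several ingredients are borrowed. The comparison between measures and symmetric joins is from~\cite{KK},~\cite{Dr}, and covers of high multiplicity go back to Ostrand~\cite{Os}. Crabb~\cite{Cr} studies multivalued sections of sphere bundles with stable Euler classes. Our formula for obstructions on products is a stable relative of the formulas for Hopf invariants in~\cite{GGV}.

\subsection{Notations and conventions}
Fibrations are Hurewicz fibrations. The spaces and fibers in Theorems~\ref{A}--\ref{D} are path-connected, metrizable, and of CW homotopy type. Joins carry Milnor's topology, and cohomology is Alexander--Spanier cohomology. The letter $\ell$ denotes a prime, $\Sigma_m$ the symmetric group, and $\Sph$ the sphere spectrum. We write $[m]=\{1,\dots,m\}$.

\section{Preliminaries and background material}\label{sec:prelim}

\subsection{Distributional sectional category}
Let $p\colon E\to B$ be a fibration with $E$ metric. Let $E_n(p)$ be the space of probability measures supported on at most $n$ points of a single fiber, with the L\'evy--Prokhorov metric. The projection $E_n(p)\to B$ is a fibration~\cite{DrJ}. By definition, $\dsecat(p)<n$ if and only if it has a section.

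The invariants $\dcat(X)$, $\dTC_r(X)$ and $\dTC_r[p\colon E\to B]$ are the values of $\dsecat$ on the path fibrations replacing, respectively, the inclusion $*\to X$, the diagonal $X\to X^r$, and the diagonal $E\to E^r_B$ into the $r$-fold fiber product. The number $\dsecat$ is a homotopy invariant and does not increase under pullback. Moreover, if $F$ is the fiber of $p$, then
\begin{equation}\label{eq:basic}
\dcat(X^{r-1})\le\dTC_r(X)\le\dcat(X^r)\quad\text{and}\quad\dTC_r(F)\le\dTC_r[p\colon E\to B],
\end{equation}
see~\cite{J} and~\cite[Sections 3 and 4]{DaJ}. The same inequalities hold for the classical invariants.

\subsection{Stable Euler classes}
Let $J$ be a parametrized spectrum over a pointed finite complex $B$. We write $J_0$ for its fiber at the base point, $\Gamma(B;J)$ for its spectrum of sections, and $\pi^0(B;J)=\pi_0\Gamma(B;J)$. Relative groups $\pi^0(B,B';J)$ are defined as usual.

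For a fibration $\zeta$ over $B$, take the unreduced fiberwise suspension, based at the south pole, and let $J(\zeta)$ be its fiberwise suspension spectrum. The north pole defines the \emph{stable Euler class} $\gamma(\zeta)\in\pi^0(B;J(\zeta))$. It is natural under pullbacks and fiberwise maps. For the fiberwise join,
\[
J(\zeta*\zeta')\simeq J(\zeta)\wedge J(\zeta')\quad\text{and}\quad\gamma(\zeta*\zeta')=\gamma(\zeta)\gamma(\zeta').
\]
We call $\zeta$ \emph{$\kappa$-connective} if its fiber is $(\kappa-2)$-connected. The fibers of $J(\zeta)$ then have no homotopy below degree $\kappa$. Connectivities add under joins.

\begin{theorem}[{\cite[Section 3]{KlW}; see also \cite{CJ}}]\label{th:euler}
Let $\zeta$ be a $\kappa$-connective fibration over a connected finite complex of dimension at most $2\kappa-3$. If $\gamma(\zeta)=0$, then $\zeta$ has a section.
\end{theorem}

A homotopy class has \emph{Adams--Novikov filtration at least $a$} if it factors through a composite of $a$ maps, each of which is null after smashing with $MU$. We need the following form of the nilpotence theorem~\cite{DHS}, due to Hopkins and Smith. See~\cite[Section 3]{Mat} and~\cite[Appendix B]{BHS}.

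\begin{theorem}\label{th:nilp}
There is a function $f(t)=o(t)$ with the following property. If $Z$ is a connective $2$-local spectrum and $i\le t$, then every element of $\pi_iZ$ of Adams--Novikov filtration at least $f(t)$ is zero.
\end{theorem}

\section{Cohomological lower bounds}\label{sec:lower}

The lower bounds in this paper all come from the next theorem.

\begin{theorem}\label{th:lower}
Let $p\colon E\to B$ be a fibration of metric spaces, with $B$ compact and $\dsecat(p)<n$.
\begin{enumerate}
\item If $R$ is a commutative ring and $u_1,\dots,u_n\in H^*(B;R)$ lie in $\mathrm{Ker}(p^*)$, then $n!\,u_1\cdots u_n=0$.
\item Let $k\ge n$, let $A_1,\dots,A_k\subset B$ be closed, and let $\omega_i\in H^*(B,A_i;\Z)$. Suppose that each $p^*\omega_i\in H^*(E,p^{-1}A_i;\Z)$ is divisible by $\ell$. Then $n!\,\omega_1\cdots\omega_k$ is divisible by $\ell^{\,k-n+1}$ in $H^*(B,\bigcup_iA_i;\Z)$.
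\end{enumerate}
\end{theorem}

We first pass to a space over which the pieces are ordered.

\begin{lemma}\label{lem:order}
Under these hypotheses, there are a compact metric space $Z$ and a map $g\colon Z\to B$ with the following properties.
\begin{enumerate}
\item[(a)] For every closed $A\subset B$ and any constant coefficients, there is a homomorphism $\mathrm{tr}\colon H^*(Z,g^{-1}A)\to H^*(B,A)$ with $\mathrm{tr}\circ g^*=n!$.
\item[(b)] For every $k\ge n$, there are closed sets $C_1,\dots,C_k\subset Z$ such that each $g|_{C_i}$ lifts to $E$, and each point of $Z$ is interior to at least $k-n+1$ of them.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma$ be a section of $E_n(p)\to B$. Let $CE$ be the set of measures $t\delta_e$ with $t\in[0,1]$ and $e\in E$, with the metric $|t-t'|+\min(t,t')\min(d(e,e'),1)$. Define
\[
Z=\Big\{(b,t_1\delta_{e_1},\dots,t_n\delta_{e_n})\in B\times(CE)^n\ \Big|\ \sum_a t_a\delta_{e_a}=\sigma(b)\Big\},
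\]
and let $g$ be the projection.

The space $Z$ is compact. Indeed, any sequence in $Z$ has a subsequence along which the base points converge to some $b$ and all the weights converge. If $t_a\to0$, then $t_a\delta_{e_a}$ converges in $CE$. If $t_a$ has a positive limit, the definition of the L\'evy--Prokhorov metric forces $e_a$ to approach the finite support of $\sigma(b)$, so $e_a$ converges along a further subsequence. The limit lies in $Z$ because summation of measures is continuous.

(a) The group $\Sigma_n$ acts on $Z$ over $B$. Suppose that $\sigma(b)$ has atoms of masses $\mu_1,\dots,\mu_m$. A point of $Z/\Sigma_n$ over $b$ is a family of sequences $t_{j1}\ge\dots\ge t_{jn}\ge0$ with sums $\mu_j$, having at most $n$ non-zero terms in total. Since $t_{j1}>0$ for all $j$, this subset of $\R^{mn}$ is star-shaped about the point with $t_{j1}=\mu_j$. By the Vietoris--Begle theorem~\cite[Section 6.9]{Sp} and the five lemma,
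\[
H^*(B,A)\cong H^*(Z/\Sigma_n,\,g^{-1}A/\Sigma_n).
\]
The orbit map of a finite group $G$ acting on a compact pair has a transfer whose composite with the pullback is multiplication by $|G|$, see~\cite[Section II.19]{Br}. This proves (a).

(b) Choose algebraically independent positive numbers $\varepsilon_{ai}$ for $a\in[n]$ and $i\in[k]$. Let $U_i\subset Z$ be the open set where $\max_a\varepsilon_{ai}t_a$ is attained by a single index $a$. The corresponding point $e_a$ defines a lift of $g|_{U_i}$.

A point outside $U_i$ satisfies $\varepsilon_{ai}t_a=\varepsilon_{a'i}t_{a'}>0$ for some $a\ne a'$. Regard this as an edge $aa'$ on the vertex set $[n]$. If the point missed $n$ of the sets $U_i$, the resulting $n$ edges would contain a cycle. Multiplying the equations around the cycle would give an algebraic relation among the $\varepsilon_{ai}$. So every point lies in at least $k-n+1$ of the $U_i$. By compactness, we may take $C_i=\{z\mid d(z,Z\setminus U_i)\ge\varepsilon\}$ for a small $\varepsilon>0$.
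\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
For (1), take $k=n$ in Lemma~\ref{lem:order}. The class $g^*u_i$ vanishes on $C_i$, and the interiors of the $C_i$ cover $Z$. Hence $g^*(u_1\cdots u_n)=0$, and we apply $\mathrm{tr}$.

For (2), it suffices by (a) to show that $g^*(\omega_1\cdots\omega_k)$ is divisible by $\ell^{k-n+1}$. The cohomology of a compact pair $(Z,Z')$ is computed by Alexander--Spanier cochains whose support misses $Z'$, modulo locally zero cochains. Represent $g^*\omega_i$ by such a cocycle $w_i$.

Since $g|_{C_i}$ lifts to $E$, we have $w_i|_{C_i}=\ell v_i+\delta v_i'$ up to a locally zero cochain, where $v_i$ and $v_i'$ are relative cochains on $C_i$. Extend $v_i'$ by zero and replace $w_i$ by $w_i-\delta v_i'$. Now each interior point of $C_i$ has a neighborhood on whose tuples $w_i$ takes values in $\ell\Z$.

By (b), each point of $Z$ has a neighborhood on whose tuples the cup product $w=w_1\cdots w_k$ takes values in $\ell^{k-n+1}\Z$. Let $w'$ equal $w/\ell^{k-n+1}$ where this is an integer, and $0$ elsewhere. Then $\ell^{k-n+1}w'-w$ is locally zero, and hence so is $\delta w'$. The support of $w'$ misses every $g^{-1}A_i$. So $w'$ is a relative cocycle, and it gives the required divisibility.
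\end{proof}

The classes to which we apply part (2) are orientation classes of thickenings. They have infinite order even when the space itself has only torsion in its reduced cohomology.

\begin{proposition}\label{prop:product}
Let $p\colon E\to B$ be a fibration with $E$ metric. Let $K_1,\dots,K_k$ be connected finite complexes, and let $g\colon K_1\times\dots\times K_k\to B$ be a map. Suppose that for each $i$ there is a non-zero class $u_i\in H^*(K_i;\F)$ whose pullback to $g^*E$ vanishes. If $\F=\Q$, then $\dsecat(p)\ge k$. If $\F=\F_\ell$, then $\dsecat(p)\ge\beta_\ell(k)$.
\end{proposition}

\begin{proof}
We may replace $p$ by $g^*p$. The rational case is Theorem~\ref{th:lower}(1).

Let $\F=\F_\ell$. Passing to regular neighborhoods in Euclidean space, we may assume that each $K_i$ is a compact oriented manifold. Let $\omega_i$ generate the top cohomology of $(K_i,\partial K_i)$. By Lefschetz duality, the reduction of $\omega_i$ modulo $\ell$ equals $u_iv_i$ for some $v_i\in H^*(K_i,\partial K_i;\F_\ell)$. So the pullback of $\omega_i$ to the total space vanishes modulo $\ell$, which means that it is divisible by $\ell$.

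Suppose that $\dsecat(p)<n$, where $n=\beta_\ell(k)$. The cross product of the $\omega_i$ generates the top relative cohomology of $\prod_iK_i$, which is $\Z$. Theorem~\ref{th:lower}(2) therefore gives $\ell^{k-n+1}\mid n!$. This contradicts $n+\nu_\ell(n!)\le k$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{A}]
Let $F$ be the fiber. It has a connected covering space $F'$ with non-zero reduced homology. Indeed, take the universal cover if it is not contractible, and otherwise take the cover corresponding to a non-trivial cyclic subgroup of $\pi_1(F)$. Hence there are a prime field $\F$, a connected finite complex $K$, a map $K\to F'$, and a class of positive degree in $H^*(F';\F)$ whose pullback $u$ to $K$ is non-zero.

Pull the based path fibration of $F^k$ back to $K^k$. On the total space, each of the $k$ coordinate maps to $F$ is null-homotopic. Its lift to $F'$ is therefore homotopic to a map into a discrete set, so the corresponding copy of $u$ vanishes. Proposition~\ref{prop:product} gives $\dcat(F^k)\ge\beta_2(k)$. Now take $k=r-1$ and use~\eqref{eq:basic}.
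\end{proof}

\section{Upper bounds from symmetrized joins}\label{sec:upper}

\subsection{Symmetrized joins}
The fibers of $E_n(p)$ are in general not connected enough for Theorem~\ref{th:euler}. We therefore build highly connected fibrations that map to $E_n(p)$ and retain part of its symmetry.

Fix a fibration $p\colon E\to B$ over a pointed connected finite complex. We say that a fibration $\zeta$ over $B$ has \emph{size $n$} if it admits a fiberwise map to $E_n(p)$. A section of such a $\zeta$ shows that $\dsecat(p)<n$. Sizes add under joins, since we can take convex combinations of measures.

\begin{lemma}\label{lem:sym}
Let $\kappa,m\ge2$, and let $\zeta$ be $\kappa$-connective of size $n$. There are an $m\kappa$-connective fibration $\zeta^{[m]}$ of size $mn$ and a fiberwise map $j\colon\zeta^{*m}\to\zeta^{[m]}$ such that the induced map
\[
j\colon J(\zeta)_0^{\wedge m}\to J(\zeta^{[m]})_0
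\]
satisfies $j\tau\simeq j$ for all $\tau\in\Sigma_m$.
\end{lemma}

\begin{proof}
Let $\Psi$ be the fiber of $\zeta$ over the base point, and base $\Psi^{*m}$ at a point fixed by $\Sigma_m$. Choose a pointed weak equivalence $\iota\colon\Sigma W\to\Psi^{*m}$, where $W$ is a CW complex. For each $\tau\in\Sigma_m$, attach a cone to the total space of $\zeta^{*m}$ along the map $\tau\iota-\iota\colon \Sigma W\to\Psi^{*m}$. Send the cones to the base point of $B$, and let $\zeta^{[m]}$ be the mapping path fibration of the resulting map to $B$.

By construction $j\tau\iota\simeq j\iota$. Since $\Sigma W$ is $(m\kappa-2)$-connected, the new map to $B$ is still $(m\kappa-1)$-connected. So $\zeta^{[m]}$ is $m\kappa$-connective.

The map $\rho\colon\zeta^{*m}\to E_{mn}(p)$ that forms convex combinations is $\Sigma_m$-invariant. Hence $\rho\circ(\tau\iota-\iota)$ is null-homotopic within the fiber, and $\rho$ extends over the cones. As $E_{mn}(p)\to B$ is a fibration, we obtain a fiberwise map $\zeta^{[m]}\to E_{mn}(p)$.
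\end{proof}

\subsection{Obstructions on Cartesian powers}\label{subsec:powers}
Fix $q\ge3$. Let $A$ be a finite complex whose cells, apart from the base point, have dimensions between $q-1$ and $2q-3$. In this subsection,
\[
X=\Sigma A\qquad\text{or}\qquad X=\Sigma A\cup e^d\ \text{ with }\ 2q\le d\le3q-2,
\]
and $p$ is the based path fibration of $X^k$.

Give the base point of $X$ weight $0$, the other cells of $\Sigma A$ weight $1$, and $e^d$ weight $2$. Weights add on products. Let $F_wX^k$ be the union of the cells of weight at most $w$.

Let $R=\Sph$ or $R=MU$. We say that a fibration $\zeta$ over $X^k$ has \emph{$R$-weight at least $w$} if $\gamma(\zeta)$ maps to zero in $\pi^0(F_{w-1}X^k;J(\zeta)\wedge R)$. For instance, $p$ itself is $q$-connective, of size $1$, and of $R$-weight at least $1$. The following result shows that symmetrizing gains one unit of weight.

\begin{proposition}\label{prop:gain}
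If $\zeta$ and $\zeta'$ have $R$-weights at least $w\ge1$ and $w'\ge1$, then $\zeta*\zeta'$ has $R$-weight at least $w+w'$.

Suppose further that $\zeta$ is as in Lemma~\ref{lem:sym}. Let $s\ge1$ be an integer that annihilates $[\Sigma A\wedge Y,Y'\wedge R]$ for all spectra $Y,Y'$. Then $\zeta^{[m]}$ has $R$-weight at least $mw+1$ in each of the following cases:
\begin{enumerate}
\item $X=\Sigma A$ and $s$ divides $m!$;
\item $X=\Sigma A\cup e^d$, the number $mw$ is odd, and $s$ divides $\lfloor m/2\rfloor!$.
\end{enumerate}
\end{proposition}

For the proof we need to know how the diagonal acts on the layers of the filtration. Put
\[
(C_0,\partial C_0)=(*,\emptyset),\qquad(C_1,\partial C_1)=(CA,A),\qquad(C_2,\partial C_2)=(D^d,S^{d-1}).
\]
For a vector of weights $a=(a_1,\dots,a_k)$ with sum $|a|$, let $(C_a,\partial C_a)$ be the product of the pairs $(C_{a_i},\partial C_{a_i})$. Let $\chi_a\colon C_a\to X^k$ be its pointed characteristic map, and let $L_a=C_a/\partial C_a$. Then $L_a$ is a smash product of copies of $\Sigma A$ and $S^d$.

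Since $C_a$ is contractible, the pullback of a parametrized spectrum $J$ to $C_a$ has a trivialization that is the identity at the base point, unique up to homotopy. This gives an isomorphism
\begin{equation}\label{eq:layer}
\pi^0(F_wX^k,F_{w-1}X^k;J)\cong\bigoplus_{|a|=w}[L_a,J_0],
\end{equation}
which is natural in $J$ and compatible with external products. We index the summands for $(X^k)^m$ by $k\times m$ matrices $\bb$. The group $\Sigma_m$ permutes their columns.

\begin{lemma}\label{lem:diag}
The diagonal $X^k\to(X^k)^m$ is pointed homotopic to a filtration-preserving map $\delta$ with the following property. There are stable maps $\varphi_\bb\colon L_a\to L_\bb$, one for each matrix $\bb$ with row sums $a$, such that $\varphi_{\tau\bb}\simeq\tau\varphi_\bb$ for $\tau\in\Sigma_m$. Moreover, for every parametrized spectrum over $(X^k)^m$, the pullback $\delta^*$ is given in terms of~\eqref{eq:layer} by
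\[
(\delta^*y)_a=\sum_\bb y_\bb\circ\varphi_\bb .
\]
\end{lemma}

\begin{proof}
First let $k=1$, and let $\delta$ be a pointed cellular approximation to the diagonal. A cell of $X$ of weight $w$ has dimension at most $q(w+1)-2$. A cell of $X^m$ of weight greater than $w$ has dimension at least $q(w+1)$. So $\delta$ preserves the filtration, and so does a pointed cellular homotopy from $\tau\delta$ to $\delta$. The maps $\varphi_\bb$ that $\delta$ induces on filtration quotients therefore have the stated symmetry.

For $w=1,2$, we claim that $\delta\chi_w\colon(C_w,\partial C_w)\to(F_wX^m,F_{w-1}X^m)$ factors through the characteristic map of
\[
(Q_w,\partial Q_w)=\bigvee_{|\bb|=w}(C_\bb,\partial C_\bb),
\]
up to a pointed homotopy of pairs. For $w=1$, this says that a map $\Sigma A\to\Sigma(\bigvee A)$ is a suspension. That holds by the Freudenthal theorem, as $\dim A\le2q-3$. For $w=2$, the pair $(Q_2,\partial Q_2)$ is $(2q-1)$-connected and the attaching map $\partial Q_2\to F_1X^m$ is $(q-1)$-connected. By homotopy excision~\cite[Theorem 4.23]{Ha}, the map $\pi_d(Q_2,\partial Q_2)\to\pi_d(F_2X^m,F_1X^m)$ is onto for $d\le3q-2$. This proves the claim.

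For general $k$, take the product of $k$ copies of $\delta$, and the smash products of the maps $\varphi$. The product of the above factorizations shows that $\delta\chi_a$ factors through the product of the pairs $(Q_{a_i},\partial Q_{a_i})$, where $(Q_0,\partial Q_0)=(*,\emptyset)$. This is a contractible space, and its quotient by the subspace is $\bigvee_\bb L_\bb$. Pointed maps between contractible spaces respect our trivializations, so the formula follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gain}]
Lift the Euler class of $\zeta$ to $y\in\pi^0(X^k,F_{w-1}X^k;J(\zeta)\wedge R)$, and lift that of $\zeta'$ to $y'$ in the same way. The external product $y\times y'$ vanishes on $F_{w+w'-1}(X^k)^2$. Pulling back along $\delta$ proves the first assertion.

Similarly, $\delta^*(y\times\dots\times y)$ is a lift of the Euler class of $\zeta^{*m}$ to the group relative to $F_{mw-1}X^k$. Here we identify the coefficients with $J(\zeta)^{\wedge m}\wedge R$ by a pointed homotopy from $\delta$ to the diagonal. This identification is the identity over the base point.

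Restrict the lift to $F_{mw}X^k$ and apply $j$. By Lemma~\ref{lem:diag}, the component of the result at a vector $a$ with $|a|=mw$ is
\begin{equation}\label{eq:sum}
\sum_\bb (j\wedge 1_R)\circ(y_{b^1}\cdots y_{b^m})\circ\varphi_\bb\ \in\ [L_a,\,J(\zeta^{[m]})_0\wedge R].
\end{equation}
The sum runs over the matrices with row sums $a$ whose columns $b^1,\dots,b^m$ all have sum $w$. Any other matrix has a column with sum less than $w$, and contributes zero. We must show that~\eqref{eq:sum} vanishes.

We have $j\tau\simeq j$ and $\varphi_{\tau\bb}\simeq\tau\varphi_\bb$, and $R$ is homotopy commutative. So the terms of~\eqref{eq:sum} are constant on $\Sigma_m$-orbits.

In case (1), the row sums are at most $1$ and the columns are non-zero, so the columns are distinct. Every orbit has $m!$ elements. In case (2), the row sums are at most $2$, so no three columns are equal. Every orbit has $m!/2^t$ elements for some $t\le m/2$, and this number is a multiple of $\lfloor m/2\rfloor!$.

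In both cases~\eqref{eq:sum} is divisible by $s$. In both cases some $a_i$ equals $1$; in case (2) this holds because $|a|$ is odd. Hence $L_a$ has a smash factor $\Sigma A$, and $s$ annihilates the group in~\eqref{eq:sum}.
\end{proof}

\begin{corollary}\label{cor:zeta}
Let $X=\Sigma A$, and suppose that the integer $s$ can be taken to be a prime $\ell$. Then for every $n\ge 1$ there is a $qn$-connective fibration $\zeta_n$ over $X^k$ of size $n$ and of $R$-weight at least $n+\nu_\ell(n!)$.
\end{corollary}

\begin{proof}
Put $\zeta_1=p$ and $\zeta_{\ell^{i+1}}=(\zeta_{\ell^i})^{[\ell]}$. By induction, $\zeta_{\ell^i}$ has $R$-weight at least $1+\ell+\dots+\ell^i$. If $n=\sum_in_i\ell^i$ in base $\ell$, let $\zeta_n$ be the join of $n_i$ copies of $\zeta_{\ell^i}$ for all $i$. Its $R$-weight is at least $\sum_in_i(1+\ell+\dots+\ell^i)$. This equals $n+\nu_\ell(n!)$ by Legendre's formula.
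\end{proof}

\section{Examples and computations}\label{sec:ex}

\subsection{Calculations for Moore spaces at odd primes}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $X=M$ or $X=M\vee M$. Then $X=\Sigma A$ as in Section~\ref{subsec:powers}. Since $\ell$ is odd, the stable identity map of $X$ has order $\ell$. So Corollary~\ref{cor:zeta} applies with $R=\Sph$.

Let $n=\beta_\ell(k)+1$. Then $n+\nu_\ell(n!)>k$ and $F_kX^k=X^k$, so $\gamma(\zeta_n)=0$. Since $\nu_\ell(n!)\le(n-1)/2$, we also have $k\le3(n-1)/2$. Therefore
\[
\dim X^k=(q+1)k\le2q(n-1)\le 2qn-3 .
\]
By Theorem~\ref{th:euler}, $\zeta_n$ has a section. Thus $\dcat(X^k)\le\beta_\ell(k)$, and $\dTC_r(X)\le\beta_\ell(r)$ by~\eqref{eq:basic}.

Let $u$ generate $H^q(M;\F_\ell)$. Proposition~\ref{prop:product}, applied to the identity of $M^k$, gives $\dcat(M^k)\ge\beta_\ell(k)$.

Now let $X=M\vee M$. Let $g\colon M^r\to X^r$ include the first factor as the first wedge summand, and every other factor as the second summand. On the total space of the pullback along $g$ of the path fibration $X^{[0,1]}\to X^r$, the $r$ coordinate maps to $X$ are homotopic. Composing them with the two retractions $X\to M$ shows that each of the $r$ projections to $M$ is null-homotopic. So all $r$ copies of $u$ vanish there, and Proposition~\ref{prop:product} gives $\dTC_r(X)\ge\beta_\ell(r)$.

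The products of these copies of $u$ are non-zero, so $\cat(M^k)\ge k$ and $\TC_r(X)\ge r$. The reverse inequalities hold because a suspension has category at most $1$.
\end{proof}

\begin{remark}
The increments of $\beta_\ell$ are $0$ or $1$, and the $n$-th increment equal to $1$ is preceded by a run of $\nu_\ell(n)$ zeros. So the increments are not eventually periodic. It follows that the generating series $\sum_r\dTC_r(M\vee M)\,x^r$ is not a rational function, although the corresponding series for $\TC_r$ is.
\end{remark}

\subsection{Calculations for highly connected manifolds}

\begin{proof}[Proof of Theorem~\ref{C}]
Since $X$ is not a homotopy sphere, it has non-zero cohomology over some field in a degree strictly between $0$ and $d$. By Poincar\'e duality, its cup-length over that field is at least $2$. In particular, $d\ge2q$. Since $\cat(X)\le d/q<3$, we obtain $2(r-1)\le\TC_r(X)\le2r$.

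If $X$ is not a rational homology sphere, the field can be taken to be $\Q$. Theorem~\ref{th:lower}(1) and~\eqref{eq:basic} then give $\dTC_r(X)\ge2(r-1)$.

Suppose that $X$ is a rational homology sphere. Its homology vanishes in degrees strictly between $d-q$ and $d$, and is free in degree $d-q$. Hence $X\simeq K\cup e^d$, where $K$ is a rationally acyclic complex whose cells of positive dimension have dimensions between $q$ and $d-q\le2q-2$. By the Freudenthal theorem, $K\simeq\Sigma A$ with $A$ as in Section~\ref{subsec:powers}. The stable identity map of $K$ has finite order $s$.

Put $m=2s+1$. By Proposition~\ref{prop:gain}(2), the fibration $p^{[m]}$ over $X^k$ has $\Sph$-weight at least $m+1$. Let $\zeta$ be the join of $t=\lceil(2k+1)/(m+1)\rceil$ copies of it. Then $\zeta$ is $qmt$-connective, of size $mt$, and of $\Sph$-weight greater than $2k$. So $\gamma(\zeta)=0$. As $m\ge3$,
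\[
2qmt-3\ge\tfrac32q(2k+1)-3\ge3qk\ge\dim X^k .
\]
Theorem~\ref{th:euler} gives $\dcat(X^k)<mt$. By~\eqref{eq:basic},
\[
\limsup_{r\to\infty}\frac{\dTC_r(X)}r\le\frac{2m}{m+1}=2-\frac1{s+1}.\qedhere
\]
\end{proof}

\subsection{Calculations for mod $2$ Moore spaces}
The stable identity map of $M^q_2$ has order $4$, so Corollary~\ref{cor:zeta} does not apply with $R=\Sph$. It does apply with $R=MU$. To return to the sphere spectrum, we use the following analogue of the divisibility argument of Section~\ref{sec:lower}.

\begin{lemma}\label{lem:AN}
Let $B$ be a finite complex and $\gamma\in\pi^0(B;J)$. Let $U_1,\dots,U_m\subset B$ be open sets such that $\gamma$ maps to zero in each $\pi^0(U_i;J\wedge MU)$. Suppose that every point of $B$ lies in at least $a\ge1$ of them. Then $\gamma^m\in\pi_0\Gamma(B;J^{\wedge m})$ has Adams--Novikov filtration at least $a$.
\end{lemma}

\begin{proof}
The smash powers $MU^{\wedge T}$, for $T\subset[m]$, form a cube whose maps are induced by the unit. Put
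\[
K_a=\holim_{|T|>m-a}MU^{\wedge T},\qquad I_a=\mathrm{hofib}(\Sph\to K_a),\qquad I_0=\Sph .
\]

We first show that $\gamma^m$ lifts to $\Gamma(B;J^{\wedge m})\wedge I_a$. Regard parametrized spectra as locally constant sheaves of spectra on $B$. For a closed set $D\subset B$, let $\Sph_D$ be the pushforward of the constant sheaf $\Sph$ on $D$. Then $\Sph_D\wedge\Sph_{D'}\simeq\Sph_{D\cap D'}$. A null-homotopy over $U_i$ determines a map from the arrow $\Sph_B\to\Sph_{B\setminus U_i}$ to the arrow $J\to J\wedge MU$, given by $\gamma$ on the sources. The smash product of these $m$ maps is a map of cubes
\[
\Sph_{B\setminus\bigcup_{i\in T}U_i}\longrightarrow J^{\wedge m}\wedge MU^{\wedge T}.
\]
At $T=\emptyset$ it is $\gamma^m$, and its source is zero when $|T|>m-a$. Taking the finite homotopy limit over these $T$, we see that $\gamma^m$ vanishes in $\pi^0(B;J^{\wedge m}\wedge K_a)$. Since $B$ is finite, $\Gamma(B;-)$ commutes with smashing with a fixed spectrum. This gives the lift.

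It remains to show that $MU\wedge I_b\to MU\wedge I_{b-1}$ is null for $1\le b\le a$. For $b=1$, this holds because $MU\to MU\wedge MU^{\wedge m}$ is split injective.

Let $b\ge2$. The $MU$-module splitting $MU\wedge MU\simeq MU\vee(MU\wedge MU/\Sph)$ decomposes the cube $T\mapsto MU\wedge MU^{\wedge T}$ into summands indexed by the subsets $S\subset[m]$. The summand for $S$ has a constant value $V_S$ on the sets $T\supset S$, and is zero elsewhere. The summand $S=\emptyset$ is identified with $MU\wedge\Sph$, so it contributes nothing to $MU\wedge I_b$.

Fix $S\ne\emptyset$. The poset of all $T$ with $|T|>m-b$ is contractible. Under $T\mapsto S\setminus T$, the subposet of those $T\not\supset S$ is homotopy equivalent to the $(b-2)$-skeleton $\Delta^S_{b-2}$ of the simplex with vertex set $S$. So the summand for $S$ contributes the function spectrum $\mathrm{Map}(\widetilde\Sigma\Delta^S_{b-2},V_S)$ to $MU\wedge K_b$, where $\widetilde\Sigma$ is unreduced suspension. The map to $MU\wedge K_{b-1}$ is induced by the inclusion $\widetilde\Sigma\Delta^S_{b-3}\to\widetilde\Sigma\Delta^S_{b-2}$. This inclusion is null-homotopic, because $\Delta^S_{b-3}$ lies in a cone inside $\Delta^S_{b-2}$.
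\end{proof}

\begin{proof}[Proof of the optimality in Theorem~\ref{A}]
Let $M=M^q_2$. Stably, $2\cdot\mathrm{id}_M$ is the composite $M\to S^{q+1}\to S^q\to M$ whose middle map is the Hopf map. The Hopf map acts as zero on $MU$-modules. So $2$ annihilates $[M\wedge Y,Y'\wedge MU]$ for all $Y,Y'$, and Corollary~\ref{cor:zeta} applies with $R=MU$ and $\ell=2$.

Fix $\theta>(q+1)/(2q)$. Since $\theta>1/2$, we can choose a power $n$ of $2$ such that $w=2n-1$ satisfies $\theta/n>1/w$. The fibration $\zeta_n$ over $M^k$ is $qn$-connective, of size $n$, and of $MU$-weight at least $w$.

Put $m=\lceil\theta k/n\rceil$, and let $\delta=(\delta_1,\dots,\delta_m)\colon M^k\to(M^k)^m$ be as in Lemma~\ref{lem:diag}. Each $\delta_i$ is homotopic to the identity. The image of $\delta$ has weight at most $k$. So for each point $x$, at most $k/w$ of the points $\delta_i(x)$ lie outside $F_{w-1}M^k$.

Let $U_i$ be the preimage under $\delta_i$ of an open neighborhood of $F_{w-1}M^k$ that deformation retracts onto it. Lemma~\ref{lem:AN} shows that $\gamma(\zeta_n)^m$ has Adams--Novikov filtration at least $(\theta/n-1/w)k$.

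The spectrum $\Gamma(M^k;J(\zeta_n)^{\wedge m})$ has no homotopy below degree $-(q+1)k$. Its $\pi_0$ is a $2$-primary torsion group by~\eqref{eq:layer}, so it is unchanged by localization at $2$. The filtration grows linearly in $k$, and hence Theorem~\ref{th:nilp} gives $\gamma(\zeta_n^{*m})=0$ for all large $k$.

For large $k$ we also have $(q+1)k\le2qnm-3$, because $2q\theta>q+1$. By Theorem~\ref{th:euler},
\[
\dTC_k(M)\le\dcat(M^k)<nm\le\theta k+n .
\]
Letting $\theta$ decrease to $(q+1)/(2q)$ completes the proof.
\end{proof}

\begin{remark}
We have shown that $1/2$ is the infimum of the slopes of $\dTC_r$ over non-contractible finite complexes. We do not know whether a single complex attains it. Nor do we know whether $\TC_r(X)\le2\,\dTC_r(X)+o(r)$ for every simply connected finite complex $X$.
\end{remark}

\section{Calculations for sphere bundles}\label{sec:sphere}

This section is devoted to Theorem~\ref{D}. We begin by restating it.

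Let $\eta$ be a vector bundle of rank $q\ge2$ over a connected finite complex $Y$, with fiberwise one-point compactification $S^\eta$. Let $P$ be the $k$-fold fiber product of $S^\eta$ over $Y$, with fiber coordinates $z_1,\dots,z_k$. Let $\Pi$ be the fibration over $P$ of $k$-tuples of paths, in the fibers of $S^\eta$, from the points $z_i$ to $\infty$. It is $q$-connective. Let $h$ be the height of the rational Euler class of $\eta$.

\begin{theorem}\label{th:sphere}
For all sufficiently large $k$, we have $\dsecat(\Pi)=k+h$.
\end{theorem}

To deduce Theorem~\ref{D}, take $Y=\dot E$ and $k=r-1$. Stereographic projection from the first coordinate identifies $\dot E^r_B$ with $P$, and it identifies the diagonal with the section at infinity. Since $\Pi$ is a fibration replacing the inclusion of that section, $\dTC_r[\dot\xi\colon\dot E\to B]=\dsecat(\Pi)$.

When $\eta$ is oriented, let $e$ be its Euler class, and let $x_i\in H^q(P)$ be the Thom class of the $i$-th factor. Then $\Pi^*x_i=0$ and $x_i^2=ex_i$. The products $x_S=\prod_{i\in S}x_i$, for $S\subset[k]$, form a basis of $H^*(P)$ over $H^*(Y)$. With coefficients in $\F_2$, the same holds for any $\eta$.

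We now fix constants that do not depend on $k$. Let $Y'\to Y$ be the sphere bundle of $(h+1)\eta$. Its stable Euler class lies in a finitely generated group, and its rationalization is $e^{h+1}=0$. So it has finite order $s$.

If $q$ is odd, then $h=0$ and $s$ is a power of $2$. Indeed, the map $-1$ of $\eta$ fixes the stable Euler class and acts as a stable cohomotopy class $u$ of $Y$ of degree $-1$. The class $1-u$ is the sum of $2$ and a nilpotent element, so it is invertible once $2$ is inverted.

Choose $c\ge\max(h,1)$ with $q(c+1)\ge\dim Y'+2$, and put
\[
m=2c+s,\qquad n=k+h+1 .
\]
We assume $k\ge m$. The bundle $(c+1)\eta$ has a nowhere zero section over $Y$. Any two nowhere zero sections over $Y'$ are homotopic through such sections.

Let $G$ be the Grassmannian of $q$-planes in a Euclidean space of sufficiently large dimension. Let $G^+\to G$ be the sphere bundle of the sum of $c+1$ copies of the tautological bundle. Over $G^+$, the tautological bundle has sections $u_1,\dots,u_{c+1}$ with no common zero. Let $P^+$ be the space $P$ associated with this bundle over $G^+$. For $S\subset[k]$ with $m-c\le|S|\le m$, put
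\[
V_S=\{z_i=0\text{ for all }i\in S,\ \ u_1=\dots=u_{m-|S|}=0\}\subset P^+ .
\]
These are closed submanifolds of codimension $qm$, and any two of them meet in codimension at least $qm+q$. Let $O=P^+\setminus\bigcup_SV_S$, and let $\cO$ be the mapping path fibration of the inclusion $O\to P^+$. By general position, $\cO$ is $qm$-connective. Finally, let $\Pi^{[m]}$ be the fibration over $P^+$ given by Lemma~\ref{lem:sym}.

\begin{lemma}\label{lem:g}
There is a fiberwise map $g\colon\cO\to\Pi^{[m]}$ such that, for every prime $\ell$ dividing $s$, the map $J(\cO)_0\to J(\Pi^{[m]})_0$ is zero on $H_{qm}(-;\F_\ell)$.
\end{lemma}

\begin{proof}
We first construct a section of $\Pi^{*m}$ over $O$, in the manner of the motion planners of~\cite{FW},~\cite{FP2}. Stratify $O$ by the set $S=\{i\mid z_i=0\}$ and by the largest $t\le c$ with $u_1=\dots=u_t=0$. On $O$ we have $|S|+t\le m-1$.

Over each stratum, $\Pi$ has a section: move each $z_i\ne0$ radially to $\infty$, and move each $z_i=0$ along the ray through $u_{t+1}$. The strata are submanifolds. No stratum meets the closure of another one with the same value of $|S|+t$. So for each value of $|S|+t$, the sections extend to pairwise disjoint open neighborhoods of the strata. This covers $O$ by $m$ open sets over which $\Pi$ has a section. We obtain a fiberwise map $\cO\to\Pi^{*m}$, and we let $g$ be its composite with $j$.

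To compute the effect of $g$ on a fiber, we may pull everything back to the oriented Grassmannian. Then $P^+$ is simply connected and each $V_S$ is connected. Use coefficients in $\F_\ell$. Either $q$ is even or $\ell=2$, so no signs arise when factors are permuted.

For a $qm$-connective fibration $\zeta$ over $P^+$, there is a natural transgression
\[
H^{qm}(J(\zeta)_0)\cong H^{qm}(P^+,\zeta)\longrightarrow H^{qm}(P^+),
\]
where the middle term is the cohomology of the mapping cylinder relative to the total space.

For $\zeta=\cO$, the transgression is injective. Indeed, by duality the Thom classes of the $V_S$ form a basis of $H^{qm}(P^+,O)$, and they map to the classes $x_Se^{m-|S|}$. These are linearly independent, because the Gysin sequence shows that $e^t\ne0$ in $H^*(G^+)$ for $t\le c$.

It therefore suffices to show that the transgression vanishes on the image of $j^*$. The group $H^{qm}(J(\Pi)_0^{\wedge m})$ has a basis of words $x_{i_1}\otimes\dots\otimes x_{i_m}$, and such a word transgresses to the cup product of its letters (compare~\cite{Sch}). If $S$ is the set of indices occurring in the word, this product is $x_Se^{m-|S|}$. The image of $j^*$ consists of $\Sigma_m$-invariant elements, and these are linear combinations of orbit sums of words.

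If $m-|S|>c$, then $e^{m-|S|}=0$ on $G^+$. If $m-|S|\le c$, then the repeated letters of the word occupy at most $2c$ positions. The size of its orbit is then a multiple of $m!/(2c)!$, hence of $s!$, hence of $\ell$. In both cases the orbit sum transgresses to zero.
\end{proof}

A classifying map for $\eta$ and a nowhere zero section of $(c+1)\eta$ give a map $P\to P^+$. We pull $\cO$, $\Pi^{[m]}$ and $g$ back to $P$ and keep their names. For an integer $N$ with $mN\le n$, and for $0\le i\le N$, define
\[
\zeta_i=(\Pi^{[m]})^{*i}*\cO^{*(N-i)}*\Pi^{*(n-mN)} .
\]
These are $qn$-connective fibrations over $P$, and $g$ induces maps $\zeta_0\to\zeta_1\to\dots\to\zeta_N$. The last one has size $n$.

\begin{lemma}\label{lem:torsion}
We have $s\cdot\gamma(\zeta_0)=0$.
\end{lemma}

\begin{proof}
Let $P'=P\times_YY'$. The Euler class of the sphere bundle $P'\to P$ is annihilated by $s$. By naturality, it suffices to find a fiberwise map $P'\to\zeta_0$, that is, a section of the pullback of $\zeta_0$ to $P'$.

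Over $Y'$, the bundle $\eta$ has tautological sections $t_0,\dots,t_h$ with no common zero. Choose sections
\[
v_{i\alpha}\quad(i\in[k],\ 1\le\alpha\le N+n-mN)\qquad\text{and}\qquad u_{j\alpha}\quad(j\in[c+1],\ 1\le\alpha\le N).
\]
We take them to be linear combinations of $t_0,\dots,t_h$ whose coefficients, all together, are algebraically independent real numbers.

Let $\alpha\le N$. Since $c\ge h$, the sections $u_{1\alpha},\dots,u_{c+1,\alpha}$ have no common zero. Using them, after normalization, together with the coordinates $z_i-v_{i\alpha}$, we obtain a map $f_\alpha\colon P'\to P^+$. By the choice of $c$, it is homotopic to the composite $P'\to P\to P^+$. So the pullback of $\cO$ has a section over $U_\alpha=f_\alpha^{-1}(O)$.

For $\alpha>N$, let $U_\alpha=\{z_i\ne v_{i\alpha}\text{ for all }i\}$. The pullback of $\Pi$ has a section over $U_\alpha$, obtained by moving each $z_i$ radially away from $v_{i\alpha}$.

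A partition of unity now gives the required section, provided that the $U_\alpha$ cover $P'$. Suppose a point lies in none of them. It then satisfies $m$ equations for each $\alpha\le N$ and one equation for each $\alpha>N$, so $n$ equations in all. Each has the form $z_i=v_{i\alpha}$ or $u_{j\alpha}=0$, and no chosen section occurs twice.

For each $z_i$ that occurs, subtract one equation involving it from the others that do, and discard that equation. At least $n-k=h+1$ linear relations among $t_0,\dots,t_h$ remain. Their coefficients are algebraically independent, so their matrix has rank $h+1$. Thus $t_0=\dots=t_h=0$ at this point, which is a contradiction.
\end{proof}

\begin{lemma}\label{lem:kill}
For each prime $\ell$ dividing $s$, there is an integer $N_\ell$, depending only on $\ell$ and $y=\dim Y$, with the following property. Whenever $i+N_\ell\le N$, the map $\pi^0(P;J(\zeta_i))\to\pi^0(P;J(\zeta_{i+N_\ell}))$ kills all elements of order $\ell$.
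\end{lemma}

\begin{proof}
An element of order $\ell$ is the Bockstein of an element of $\pi_1\Gamma(P;J(\zeta_i)\wedge\Sph/\ell)$. So it suffices to kill this group. We have $\dim P\le qn+y$, and the fibers of $J(\zeta_i)$ have no homotopy below degree $qn$. Hence the group does not change if we replace $\Sph/\ell$ by its Postnikov truncation in degrees at most $y+1$.

This truncation is an iterated extension of finitely many spectra $\Sigma^tH\F_\ell$ with $t\ge0$. Let $\lambda$ be their number; it depends only on $\ell$ and $y$. By the Atiyah--Hirzebruch spectral sequence, the group $\pi_1\Gamma(P;J(\zeta_i)\wedge\Sigma^tH\F_\ell)$ has a natural filtration of length $y+2$. Its layers are subquotients of the twisted cohomology groups
\[
H^{b+t-1}\big(P;H_b(J(\zeta_i)_0;\F_\ell)\big),\qquad qn\le b\le qn+y+1 .
\]

On fibers, the map $J(\zeta_i)\to J(\zeta_{i+y+2})$ is the smash product of $y+2$ copies of $g$ with an identity map. In a tensor of total degree at most $qn+y+1$, one of these $y+2$ factors lies in its bottom degree $qm$. By Lemma~\ref{lem:g} and the K\"unneth theorem, this map is zero on all the layers above.

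A composite of $y+2$ such maps is therefore zero on $\pi_1\Gamma(P;J(\zeta_i)\wedge\Sigma^tH\F_\ell)$ for every $t\ge0$. By exactness, a composite of $\lambda$ of these composites is zero on the group for the truncation. So we may take $N_\ell=\lambda(y+2)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sphere}]
For the lower bound we may pass to the orientation cover of $\eta$, which does not change $h$. Over $\Q$ we then have $x_1^{h+1}x_2\cdots x_k=e^hx_{[k]}\ne0$. Theorem~\ref{th:lower}(1) gives $\dsecat(\Pi)\ge k+h$.

For the upper bound, put $N=\sum_{\ell\mid s}\nu_\ell(s)N_\ell$. Neither $N$ nor $m$ depends on $k$. So for all large $k$ we have $mN\le n$ and $\dim P=qk+y\le2qn-3$.

By Lemma~\ref{lem:torsion}, the order of $\gamma(\zeta_0)$ divides $s$. Each application of Lemma~\ref{lem:kill} removes one prime factor from this bound on the order. Hence $\gamma(\zeta_N)=0$, and $\zeta_N$ has a section by Theorem~\ref{th:euler}. Since $\zeta_N$ has size $n=k+h+1$, we conclude that $\dsecat(\Pi)\le k+h$.
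\end{proof}

\begin{example}\label{ex:grass}
If $\xi$ has even rank at least $4$, then $h_\Q(\xi)=0$. So $\dTC_r[\dot\xi\colon\dot E\to B]=r-1$ for all large $r$, as if the bundle were trivial.

Given $t\ge1$, let $B$ be a Grassmannian of oriented $3$-planes, large enough that its tautological bundle $\eta_0$ satisfies $w_3(\eta_0)^t\ne0$. Let $\xi$ be the sum of $\eta_0$ and a trivial line bundle. The obvious section of $\dot\xi$ pulls $\eta$ back to $\eta_0$, so $w_3(\eta)^t\ne0$. The product of zero-divisors $x_1^{t+1}x_2\cdots x_{r-1}$ is therefore non-zero over $\F_2$. For all large $r$,
\[
\dTC_r[\dot\xi\colon\dot E\to B]=r-1,\qquad\text{while}\qquad\TC_r[\dot\xi\colon\dot E\to B]\ge r-1+t .
\]
Here the fiber, the base and the total space are closed simply connected manifolds. The integral Euler class of $\eta$ has height at least $t$, so the bound of~\cite[Proposition 6.8]{DaJ} fails without its torsion-freeness hypothesis.
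\end{example}

\end{document}
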